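% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\Gam{\Gamma}
\def\lam{\lambda}
\def\sig{\sigma}
\def\w{\wedge}
\def\R{\Bbb R}
\def\HH{\Bbb H}
\def\OO{\Cal O}
\def\E{\Cal E}
\def\M{\frak M}
\def\Mt{\widetilde{\frak M}}
\def\Diff{\operatorname{Diff}}
\def\Cl{\operatorname{Cl}}
\def\tr{\operatorname{tr}}
\def\la{\langle}
\def\ra{\rangle}
\topmatter
\title A short proof of Goto's theorem on\\
moduli spaces of topological calibrations
\endtitle
\rightheadtext{A short proof of Goto's theorem}
\abstract
We give a short proof that the moduli space of a metrical, elliptic and topological orbit of differential forms is a smooth Hausdorff manifold with locally injective period map. Unobstructedness and the coordinates both come from one explicit linear chain map. A single spinor argument then verifies the hypotheses for Calabi-Yau, hyperK\"ahler, $G_2$ and Spin$(7)$ structures.
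\endabstract
\endtopmatter
\document

\head \S0. Introduction
\endhead
Ricci-flat metrics with holonomy in SU$(m)$, Sp$(m)$, $G_2$ or Spin$(7)$ are described by closed differential forms, and on a compact manifold these structures have smooth moduli spaces. In the K\"ahler cases this goes back to Bogomolov, Tian and Todorov [1],[17],[18], and in the exceptional cases to Joyce [6]. Hitchin [5] and Nordstr\"om [12] treat dimensions $6$ and $7$ by the implicit function theorem, using the special properties of $3$-forms in those dimensions.

Goto [4] proved one theorem which covers all four geometries. Let $\OO$ be a GL$(V)$-orbit in $\oplus_i\Lambda^{p_i}V^*$ and let $X$ be a compact manifold of the same dimension as $V$. The moduli space $\M_\OO(X)$ consists of the closed forms of pointwise type $\OO$, taken up to isotopy. Such a form $\Phi$ has a deformation complex $\#_\Phi$, which is a subcomplex $\Gam(E^\bullet_\Phi)$ of a sum of de Rham complexes. Goto's main theorem is the following; the terms are defined in section 1.

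\proclaim{Theorem 1-5}
Let $\OO$ be metrical, elliptic and topological. Then $\M_\OO(X)$ is a smooth Hausdorff manifold. Around the class of each $\Phi$ it has a canonical chart onto an open ball in $H^1(\#_\Phi)$. The period map $P\:\M_\OO(X)\to\oplus_iH^{p_i}(X,\R)$ is an immersion, hence locally injective.
\endproclaim

The proof in [4] builds deformations as power series. It controls the obstructions by commutator identities for generalized Nijenhuis tensors and proves convergence by majorants. It then uses Sobolev groups of diffeomorphisms to obtain a slice and a distance on the quotient. The hypotheses are checked separately for each geometry. Papayanov [15] gave a conceptual proof of formal unobstructedness by means of $L_\infty$-algebras, and refers to [4] for convergence and for the four verifications. Later work, such as [13], quotes the theorem from [4].

Our proof rests on one linear operator. Fix a closed form $\Phi^0$ of type $\OO$, put $E^k=E^k_{\Phi^0}$, and let $\delta$ be $d^*$ followed by pointwise projection to $E^\bullet$. The Laplacian of $\#_{\Phi^0}$ is $d\delta+\delta d$. This formula makes sense on {\it all\/} forms, takes values in $\Gam(E^\bullet)$, and still commutes with $d$. The topological hypothesis allows us to add a term $\lam$ of finite rank so that
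$$
Q=d\delta+\delta d+\lam
$$
commutes with $d$ and is invertible on $\Gam(E^k)$. It then maps $\Gam(E^k_\Phi)$ bijectively onto $\Gam(E^k)$ for every nearby $\Phi$ of type $\OO$, closed or not. We use this once in each degree.
\roster
\item"$k=1$:" The map $F(\Phi)=Q(\Phi-\Phi^0)$ is a chart on the forms of type $\OO$.
\item"$k=2$:" We have $dF(\Phi)=Q\,d\Phi$ and $d\Phi\in\Gam(E^2_\Phi)$. So $\Phi$ is closed exactly when $F(\Phi)$ is closed.
\item"$k=0$:" Moving $F(\Phi)$ in a direction in $d\Gam(E^0)$ moves a closed $\Phi$ by the flow of a vector field.
\endroster
Thus $F$ turns the local moduli problem into its own linearization. There are no obstructions to compute and no series to sum, and no slice theorem is needed.

Several ingredients are classical. Combining Hodge theory with the inverse function theorem is Kuranishi's method [7], which also underlies [5],[6],[12]. The isotopy argument is Moser's [11]; see [9],[16] for Moser type theorems for related structures. The Hausdorff property comes from the properness theorem of Ebin and Palais for metrics (see [3]), whose short proof we include. In section 4 we use Wang's idea of converting symmetric tensors into twisted spinors [19], and we extend Goto's use of the Dirac operator for $H^1(\#)$ in the Spin$(7)$ case [4, \S7]. What we believe to be new is the use of $Q$ and the uniform argument of section 4.

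Section 1 contains the definitions and statements. In section 2 we construct $Q$ and $F$ and deduce the criterion of unobstructedness. In section 3 we prove the theorems on the moduli space. In section 4, which is not needed for Theorem 1-5, we show that the four geometries satisfy its hypotheses. No result of [4] is assumed.

\head \S1. Calibrations and their moduli spaces
\endhead
The notions in this section are Goto's. Let $V$ be a real vector space of dimension $n$, and put $W^k=\oplus_{i=1}^l\Lambda^{p_i+k-1}V^*$. Let $\OO\subset W^1$ be an orbit of GL$(V)$. As an orbit of a real algebraic action, it is an embedded submanifold. For $\Phi\in\OO$ put
$$
E^k_\Phi=\operatorname{Span}\{\,\theta\w i_v\Phi\mid\theta\in\Lambda^kV^*,\ v\in V\,\}\subset W^k.
$$
These spaces form homogeneous vector bundles over $\OO$. The endomorphism $u\otimes v$ acts on forms by $u\w i_v$, so $E^1_\Phi=T_\Phi\OO$.

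\proclaim{Definition 1-1 (elliptic and metrical orbits)}
The orbit $\OO$ is elliptic if for all nonzero $u\in V^*$ the sequence
$$
0\longrightarrow E^0_\Phi\overset{u\w}\to\longrightarrow E^1_\Phi\overset{u\w}\to\longrightarrow E^2_\Phi\overset{u\w}\to\longrightarrow E^3_\Phi
\tag1-1
$$
is exact at $E^1_\Phi$ and $E^2_\Phi$. It is metrical if the isotropy group $H$ of a point of $\OO$ preserves a Euclidean metric on $V$.
\endproclaim

Suppose that $\OO$ is metrical. Transporting the metric by GL$(V)$ gives a smooth equivariant map $\Phi\mapsto g_\Phi$ from $\OO$ to metrics. If $u\w i_v\Phi=0$ with $u\ne0$, then $u\otimes v$ is skew for $g_\Phi$ and has rank at most one, so $v=0$. Hence (1-1) is also exact at $E^0_\Phi$, and $v\mapsto i_v\Phi$ is an isomorphism $V\to E^0_\Phi$.

Let $X$ be a compact $n$-manifold. We also write $W^k$ for $\oplus_i\Lambda^{p_i+k-1}T^*X$, and $\Gam$ denotes smooth sections. Let $\E\subset\Gam(W^1)$ be the set of forms which lie in $\OO$ at each point, with the $C^\infty$ topology. Every $\Phi\in\E$ determines subbundles $E^k_\Phi\subset W^k$.

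\proclaim{Lemma 1-2}
Every $\Phi\in\E$ satisfies $d\Phi\in\Gam(E^2_\Phi)$. If $d\Phi=0$, then $d\Gam(E^k_\Phi)\subset\Gam(E^{k+1}_\Phi)$.
\endproclaim
\demo{Proof}
In local coordinates $\Phi$ is a map to $\OO$. So $\partial_j\Phi\in E^1_\Phi$, and $d\Phi=\sum dx^j\w\partial_j\Phi\in E^2_\Phi$. If $\Phi$ is closed, then $di_v\Phi=L_v\Phi$. This lies in $\Gam(E^1_\Phi)$ because the flow of $v$ preserves $\E$. The Leibniz rule gives the other degrees.
\qed\enddemo

The first assertion is the familiar fact that $d\Phi$ is a linear image of the intrinsic torsion (cf\. [2]). By the second, a closed $\Phi\in\E$ has a complex $\#_\Phi=(\Gam(E^\bullet_\Phi),d)$, and inclusion induces maps
$$
p^k\:H^k(\#_\Phi)\longrightarrow\oplus_iH^{p_i+k-1}(X,\R).
$$

\proclaim{Definition 1-3 (topological orbits)}
The orbit $\OO$ is topological if $p^1$ and $p^2$ are injective for all closed $\Phi\in\E$ on all compact $n$-manifolds.
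\endproclaim

Let $\Mt\subset\E$ be the set of closed elements and let $\Diff_0(X)$ be the identity component of $\Diff(X)$. We give $\M_\OO(X)=\Mt/\Diff_0(X)$ the quotient topology, so that the projection $\pi\:\Mt\to\M_\OO(X)$ is open. The period map $P$ sends $\pi(\Phi)$ to the de Rham class of $\Phi$.

\proclaim{Theorem 1-4 (unobstructedness)}
Let $\OO$ be elliptic, and let $p^2$ be injective at $\Phi^0\in\Mt$. Then every closed $\a\in\Gam(E^1_{\Phi^0})$ is the velocity at $\Phi^0$ of a smooth curve in $\Mt$.
\endproclaim

\proclaim{Theorem 1-5}
Let $\OO$ be metrical, elliptic and topological. Then $\M_\OO(X)$ is a smooth Hausdorff manifold. Around the class of each $\Phi$ it has a canonical chart onto an open ball in $H^1(\#_\Phi)$. The period map $P$ is an immersion, hence locally injective.
\endproclaim

\proclaim{Theorem 1-6}
Under the same hypotheses, an element of $\Diff_0(X)$ which fixes $\Phi^0$ fixes every point of the slice at $\Phi^0$ defined in section 3-1. Moreover $\Mt/\Diff(X)$ is an orbifold.
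\endproclaim

\proclaim{Theorem 1-7}
The orbits of Calabi-Yau, hyperK\"ahler, $G_2$ and {\rm Spin}$(7)$ structures satisfy the hypotheses of Theorem 1-5.
\endproclaim

In the arXiv version of [4] these are, in order, Theorem 1-7; Theorems 1-8 and 1-9; Theorems 1-10 and 1-11; and Theorems 4-2-5, 5-1, 6-1 and 7-2.

\head \S2. Linearization of deformations
\endhead
\subhead \S2-0 Preliminary results
\endsubhead
Let $L^2_r$ denote the Sobolev spaces on $X$, with norms $\|\ \|_r$. Fix an integer $s>\frac n2+3$, so that $L^2_s\subset C^3$. Besides the inverse function theorem in Banach spaces, we use three standard facts (see [14] for (A), and [8, Ch\. III],[10, Ch\. 6] for (B) and (C)).
\roster
\item"(A)" For $r>\frac n2$, composition with a smooth fibre-preserving map is a smooth map on $L^2_r$ sections.
\item"(B)" A formally self-adjoint elliptic operator of second order has a finite dimensional kernel. It maps $L^2_r$ onto the $L^2$-orthogonal complement of that kernel in $L^2_{r-2}$.
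\item"(C)" If $L$ is a linear elliptic operator of second order with smooth coefficients and $L\b\in L^2_{r-2}$, then $\b\in L^2_r$. A $C^3$ solution of a smooth quasilinear system of second order is smooth, provided the system is elliptic along that solution.
\endroster

\subhead \S2-1 A chain map
\endsubhead
Let $\OO$ be elliptic. Fix $\Phi^0\in\Mt$ and a metric $g$ on $X$, and write $E^k=E^k_{\Phi^0}$ and $E^{-1}=0$. Let $\delta\:\Gam(W^k)\to\Gam(E^{k-1})$ be $d^*$ followed by pointwise orthogonal projection, and put
$$
\square=d\delta+\delta d\:\Gam(W^k)\longrightarrow\Gam(E^k).
$$
From now on $k$ is $1$ or $2$; if $\OO$ is metrical we also allow $k=0$. The restriction of $\square$ to $\Gam(E^k)$ is the Laplacian of $\#_{\Phi^0}$, and it is elliptic because (1-1) is exact at $E^k$. By (B) and (C), its kernel
$$
\HH^k=\{\,h\in\Gam(E^k)\mid dh=0,\ \delta h=0\,\}
$$
is isomorphic to $H^k(\#_{\Phi^0})$. For any $\b\in\Gam(W^k)$ and $h\in\HH^k$ the $L^2$ products satisfy
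$$
(\square\b,h)=(\delta\b,\delta h)+(d\b,dh)=0.
\tag2-1-1
$$

We define an $L^2$-bounded projection $\lam\:\Gam(W^k)\to\HH^k$. If $p^k$ is injective, identify de Rham cohomology with the $g$-harmonic forms. Take the harmonic part of $\b$, project it orthogonally to $p^k(\HH^k)$, and let $\lam\b$ be the preimage in $\HH^k$. In this case {\it $\lam$ vanishes on all exact forms}. If $p^k$ is not injective, let $\lam$ be the orthogonal projection. In both cases put
$$
Q=\square+\lam\:\Gam(W^k)\longrightarrow\Gam(E^k).
$$
Since $\square d=d\delta d=d\square$ and $d\lam=0$, we have
$$
Qd=dQ\quad\text{on $\Gam(W^k)$, provided $p^{k+1}$ is injective}\quad(k\le1).
\tag2-1-2
$$

\proclaim{Lemma 2-1-1}
There is $\e>0$ such that for all $\Phi\in\E$ with $\|\Phi-\Phi^0\|_s<\e$ and all $r\ge s$, the map
$$
Q\:L^2_r(E^k_\Phi)\longrightarrow L^2_{r-2}(E^k)
$$
is an isomorphism.
\endproclaim
\demo{Proof}
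First let $\Phi=\Phi^0$. If $Q\b=0$, then $\square\b=0$ and $\lam\b=0$ by (2-1-1), so $\b=0$. By (B) any element of the target is $\square\b+h$ with $h\in\HH^k$, and this equals $Q(\b-\lam\b+h)$.

For $\Phi$ near $\Phi^0$, the bundle $E^k_\Phi$ is the graph of a bundle map $A_\Phi\:E^k\to(E^k)^\perp$. It depends smoothly on the value of $\Phi$ at each point, and $A_{\Phi^0}=0$. By (A), $\|A_\Phi\|_s$ is small when $\e$ is small. Then $Q(1+A_\Phi)\:L^2_s(E^k)\to L^2_{s-2}(E^k)$ is still invertible and $\square(1+A_\Phi)$ is still elliptic. As $\lam$ has smooth values, (C) gives the statement for every $r\ge s$.
\qed\enddemo

\subhead \S2-2 The linearizing chart
\endsubhead
Define $F(\Phi)=Q(\Phi-\Phi^0)$, and for $\rho>0$ put
$$
B=\{\,h+y\in\Gam(E^1)\mid h\in\HH^1,\ y\perp\HH^1,\ \|h\|_0<\rho,\ \|y\|_{s-2}<\rho\,\}.
$$

\proclaim{Proposition 2-2-1}
For suitable small $\e$ and $\rho$, the map $F$ is a bijection from the open set
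$$
U=\{\,\Phi\in\E\mid\|\Phi-\Phi^0\|_s<\e,\ F(\Phi)\in B\,\}
$$
onto $B$, and $F^{-1}$ takes smooth families to smooth families. If $p^2$ is injective, then $\Phi\in U$ is closed if and only if $F(\Phi)$ is closed.
\endproclaim
\demo{Proof}
Write the orbit at each point as a graph over its tangent space. The $L^2_s$ forms of type $\OO$ near $\Phi^0$ are then $\Phi=\Phi^0+a+q(a)$ with $a\in L^2_s(E^1)$ small. Here $q$ is a smooth fibre-preserving map to $(E^1)^\perp$ which vanishes to second order at $a=0$. By (A), $F=Q(a+q(a))$ is a smooth function of $a$, with derivative $Q(1+A_\Phi)$.

After decreasing $\e$, the inverse function theorem shows that $F$ maps the set of such forms with $\|\Phi-\Phi^0\|_s<\e$ diffeomorphically onto a neighbourhood of $0$ in $L^2_{s-2}(E^1)$. Choose $\rho$ so that this neighbourhood contains $B$. If $F(\Phi)$ is smooth, so is $\square(a+q(a))$. This is a quasilinear elliptic system for $a$, so $\Phi$ is smooth by (C). Hence $F\:U\to B$ is bijective. By Lemma 2-1-1 the inverse function theorem applies at each point of $U$ in every $L^2_r$ with $r\ge s$. This gives the assertion on families.

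Finally, if $p^2$ is injective, then (2-1-2) gives
$$
dF(\Phi)=Q\,d\Phi.
$$
By Lemma 1-2, $d\Phi$ lies in $\Gam(E^2_\Phi)$, and by Lemma 2-1-1, $Q$ is injective there.
\qed\enddemo

\demo{Proof of Theorem 1-4}
The form $Q\a$ is closed, so $\Phi_t=F^{-1}(tQ\a)$ is a smooth curve in $\Mt$ through $\Phi^0$ for small $t$. Its velocity $\dot\Phi_0\in\Gam(E^1)$ satisfies $Q\dot\Phi_0=Q\a$. Hence $\dot\Phi_0=\a$.
\qed\enddemo

\head \S3. Proof of the moduli theorems
\endhead
In this section $\OO$ is metrical, elliptic and topological. We take $g=g_{\Phi^0}$, so that $Q$, $F$ and the Sobolev norms are determined by $\Phi^0$.

\subhead \S3-1 The slice
\endsubhead
Let $S$ be the open ball $B\cap\HH^1$. By Proposition 2-2-1, $F^{-1}(S)$ is a smooth family in $\Mt$. We call it the slice at $\Phi^0$.

\proclaim{Proposition 3-1-1}
Let $\Phi\in U$ be closed and let $h=\lam(\Phi-\Phi^0)$. Then $h\in S$, and $f^*\Phi=F^{-1}(h)$ for some $f\in\Diff_0(X)$.
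\endproclaim
\demo{Proof}
Put $\gamma=\delta(\Phi-\Phi^0)\in\Gam(E^0)$. Then $F(\Phi)=h+d\gamma$ with $d\gamma\perp\HH^1$. So $h\in S$, and
$$
\Phi_t=F^{-1}(h+t\,d\gamma),\qquad0\le t\le1,
$$
is a smooth path of closed forms from $F^{-1}(h)$ to $\Phi$. By Lemma 2-1-1 with $k=0$, there is a unique vector field $v_t$ with $Q(i_{v_t}\Phi_t)=\gamma$. It is smooth on $[0,1]\times X$, since for each $r$ it is obtained by inverting a smooth family of isomorphisms $L^2_r\to L^2_{r-2}$. As $p^1$ is injective, (2-1-2) gives
$$
Q(L_{v_t}\Phi_t)=Q(di_{v_t}\Phi_t)=d\gamma=Q\dot\Phi_t.
$$
Both $L_{v_t}\Phi_t$ and $\dot\Phi_t$ are sections of $E^1_{\Phi_t}$, so they are equal by Lemma 2-1-1. Let $f_t$ be the flow of $-v_t$. Then $f_t^*\Phi_t$ is constant, and we take $f=f_1$.
\qed\enddemo

\subhead \S3-2 Properness
\endsubhead
\proclaim{Proposition 3-2-1}
Suppose that $\Phi_j\to\Phi$ and $f_j^*\Phi_j\to\Phi'$ in $\E$, where $f_j\in\Diff(X)$. Then there is $f\in\Diff(X)$ which satisfies $f^*\Phi=\Phi'$ and is isotopic to $f_j$ for infinitely many $j$.
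\endproclaim
\demo{Proof}
The metrics $g_j=g_{\Phi_j}$ and $g_j'=f_j^*g_j$ converge smoothly to $g_\Phi$ and $g_{\Phi'}$. So $df_j$ and $df_j^{-1}$ are uniformly bounded, and after passing to a subsequence $f_j$ and $f_j^{-1}$ converge uniformly. In local coordinates the isometry $f_j$ satisfies
$$
\partial_a\partial_bf_j^c=\sum_e\Gam_{ab}^e(g'_j)\,\partial_ef_j^c-\sum_{d,e}\bigl(\Gam_{de}^c(g_j)\circ f_j\bigr)\,\partial_af_j^d\,\partial_bf_j^e,
$$
where the $\Gam_{ab}^e$ are Christoffel symbols. By induction the derivatives of $f_j$ of each order are uniformly bounded, and likewise for $f_j^{-1}$. Hence $f_j$ converges smoothly to a diffeomorphism $f$, and $f^*\Phi=\Phi'$. For large $j$, the map $f_j$ is $C^1$-close to $f$ and therefore isotopic to it.
\qed\enddemo

\subhead \S3-3 Proof of Theorems 1-5 and 1-6
\endsubhead
\demo{Proof of Theorem 1-5}
The space $\Mt$ is separable and metrizable. By Proposition 3-2-1 the set of $\Diff_0(X)$-equivalent pairs is closed in $\Mt\times\Mt$. Since $\pi$ is open, $\M_\OO(X)$ is Hausdorff and second countable.

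Given $\Phi^0\in\Mt$, consider the continuous maps
$$
\alignat2
\kappa&\:S\to\M_\OO(X),&\qquad\kappa(h)&=\pi(F^{-1}(h)),\\
c&\:\M_\OO(X)\to\HH^1,&\qquad c(\pi(\Phi))&=\lam(\Phi-\Phi^0).
\endalignat
$$
Since $\lam$ kills exact forms, $c$ is well defined and is an affine function of $P$. By (2-1-1), $c(\pi(\Phi))$ is the $\HH^1$-component of $F(\Phi)$, so $c\circ\kappa$ is the identity of $S$. By Proposition 3-1-1 the image of $\kappa$ is the open set $\pi(U\cap\Mt)$. Hence $c$ restricts to a homeomorphism from this set onto the ball $S\subset\HH^1\cong H^1(\#_{\Phi^0})$.

These are the charts. The map $P\circ\kappa$ is smooth because the slice is a smooth family. Every other chart $c'$ is also an affine function of $P$, so the transition map $c'\circ\kappa$ is smooth. Finally $P\circ\kappa$ has an affine left inverse, so it is an injective immersion.
\qed\enddemo

\demo{Proof of Theorem 1-6}
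For the first assertion we argue as Goto does. If $f\in\Diff_0(X)$ fixes $\Phi^0$, then $f^*$ preserves $g$, $\HH^1$ and $U$, and commutes with $F$. It acts trivially on $\HH^1$, because it acts trivially on de Rham cohomology and $p^1$ is injective. So it fixes $F^{-1}(S)$ pointwise.

The discrete group $\Diff(X)/\Diff_0(X)$ acts on $\M_\OO(X)$ by homeomorphisms. They are smooth because $P$ is equivariant and the charts are affine in $P$. Suppose that $x_j$ and $\gamma_jx_j$ converge in $\M_\OO(X)$, with $\gamma_j$ in this group. Lifting both sequences to slices and applying Proposition 3-2-1, we find a constant subsequence of $\gamma_j$. Thus the action is properly discontinuous, and its quotient $\Mt/\Diff(X)$ is an orbifold.
\qed\enddemo

\demo{Remark}
The set $U$ is open in $\E$ for the $L^2_s$ topology, and $\lam$ is $L^2$-bounded. So the $L^2_s$ topology on $\Mt$, which is used in [4], gives the same charts and the same quotient topology.
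\enddemo

\head \S4. Calabi-Yau, hyperK\"ahler, $G_2$ and Spin$(7)$ structures
\endhead
\subhead \S4-1 Two common properties
\endsubhead
The four orbits are those of the following forms $\Phi=(\phi_1,\dots,\phi_l)$.
\roster
\item"" Calabi-Yau: $(\operatorname{Re}\Omega,\operatorname{Im}\Omega,\omega)$ on $\R^{2m}$, with $H=\operatorname{SU}(m)$.
\item"" HyperK\"ahler: $(\omega_I,\omega_J,\omega_K)$ on $\R^{4m}$, with $H=\operatorname{Sp}(m)$.
\item"" $G_2$: the associative and coassociative forms $(\phi,\psi)$ on $\R^7$, with $H=G_2$.
\item"" Spin$(7)$: the Cayley form on $\R^8$, with $H=\operatorname{Spin}(7)$.
\endroster
Each $H$ is a connected, simply connected subgroup of SO$(V)$, so the orbits are metrical. We identify $V^*$ with $V$, and $\frak{so}(V)$ with the subspace $\Lambda^2V$ of the even Clifford algebra $\Cl^0(V)$. We need only two further facts, both classical.
\roster
\item"(a)" Every $H$-invariant form on $V$ is a polynomial in $\phi_1,\dots,\phi_l$.
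\item"(b)" The Lie algebra $\frak h$ is the annihilator in $\Lambda^2V$ of a vector in some finite dimensional real $\Cl^0(V)$-module.
\endroster
For SU$(m)$, (a) is Schur's lemma applied to $\Lambda^{p,q}=\Lambda^{p,0}\otimes(\Lambda^{q,0})^*$. For Sp$(m)$, the first fundamental theorem of invariant theory [20] shows that the invariant forms are generated in degree two, hence by $\omega_I,\omega_J,\omega_K$. For $G_2$ and Spin$(7)$ they are spanned by $1,\phi,\psi,\phi\w\psi$ and by $1,\Phi,\Phi\w\Phi$ respectively [6, Ch\. 10].

As for (b), $\frak{su}(m)$ is the annihilator of a pure spinor, and $\frak g_2$ and $\frak{spin}(7)$ are annihilators of real spinors [8, Ch\. IV, \S\S9--10]. The algebra $\frak{sp}(m)$ is the intersection of the algebras $\frak{su}(2m)$ for $I$ and for $J$, so it is the annihilator of a pair of pure spinors.

\subhead \S4-2 Forms as matrices
\endsubhead
Let $V'=V\oplus\R^{N-n}$, where $N>n$ is a multiple of $8$. We use the Clifford convention $v^2=|v|^2$. Then
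$$
\Lambda^*V'=\Cl(V')=\operatorname{End}(\Sigma),
$$
where $\Sigma=\Sigma^+\oplus\Sigma^-$ is the Euclidean space of real spinors [8, Ch\. I]. Vectors act by symmetric matrices which interchange $\Sigma^+$ and $\Sigma^-$. So a $p$-form is symmetric if $p\equiv0,1$ and skew if $p\equiv2,3$ modulo $4$. Forms of positive degree are trace-free, and $\la\a,\a'\ra=\tr(\a^t\a')$ is a constant multiple of the usual inner product. For a $p$-form $\a$,
$$
2\,v\w\a=v\a+(-1)^p\a v,\qquad2\,i_v\a=v\a-(-1)^p\a v.
\tag4-2-1
$$

The semisimple algebra $\Cl^0(V)$ acts faithfully on $\Sigma^+$, because it commutes with the vectors of $\R^{N-n}$. Increasing $N$ by $8$ replaces this module by sixteen copies of itself. So for large $N$ it contains the module in (b). Thus there is a unit spinor $\sig\in\Sigma^+$ whose annihilator in $\Lambda^2V$ is $\frak h$. The group $H$ lifts to Spin$(V)$ and fixes $\sig$. If $e_1,\dots,e_n$ is an orthonormal basis of $V$, then the spinors $e_a\sig$ form an orthonormal basis of $T=V\sig\subset\Sigma^-$.

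Put $\Psi=\sig\sig^t$. For $w\in\Lambda^2V$ we have $w\sig\perp\sig$ and $[w,\Psi]=(w\sig)\sig^t+\sig(w\sig)^t$. The form $\Psi$ is even and symmetric, so its degrees are multiples of $4$. It is $H$-invariant, so by (a) it is a polynomial in the $\phi_i$ and the coordinate $1$-forms of $\R^{N-n}$. By the Leibniz rule there are polynomials $c_i$ in the same forms such that $i_v\Psi=\sum_i(i_v\phi_i)\w c_i$ for all $v\in V$. Define
$$
\Theta\:W^k\to\Lambda^*V',\qquad\Theta(\b_1,\dots,\b_l)=\sum_i\b_i\w c_i.
$$
Then $\Theta(\theta\w i_v\Phi)=\theta\w i_v\Psi$. In particular $\Theta E^k$ lies in degrees $k+3,k+7,\dots$, where $E^k=E^k_\Phi$.

\proclaim{Lemma 4-2-1}
The map $\Theta$ is injective on $E^0$, $E^1$ and $E^2$, and
$$
\Theta E^0=\{[v,\Psi]\},\qquad
\Theta E^1=\{[w,\Psi]+(\tr\tau)\Psi-\tau\},\qquad
\Theta E^2=\{\mu+\mu^t\}.
$$
Here $v\in V$, $w\in\Lambda^2V$, $\tau$ is any symmetric endomorphism of $T$ extended by zero, and
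$$
\mu=\sum_ae_a[w_a,\Psi]=\chi\sig^t+\sum_a(e_a\sig)(w_a\sig)^t,\qquad\chi=\sum_ae_aw_a\sig,
$$
with arbitrary $w_1,\dots,w_n\in\Lambda^2V$.
\endproclaim
\demo{Proof}
By (4-2-1), $2i_v\Psi=[v,\Psi]$. This matrix sends $\sig$ to $v\sig$, which settles $E^0$. Next,
$$
4\,u\w i_v\Psi=uv\Psi+\Psi vu-(u\sig)(v\sig)^t-(v\sig)(u\sig)^t.
$$
So skew elements of $V\otimes V$ give the terms $[w,\Psi]$, and symmetric elements give the terms $(\tr\tau)\Psi-\tau$. If a sum of the two vanishes, restriction to $\Sigma^-$ gives $\tau=0$, and evaluation at $\sig$ gives $w\in\frak h$. This settles $E^1$.

Skew-symmetrization maps $V\otimes\frak{so}(V)$ onto $\Lambda^2V\otimes V$. So each element of $E^2$ has the form $\sum e_a\w(w_a\cdot\Phi)$, where the dot is the action of $\frak{so}(V)$. Up to a fixed nonzero factor, its image is $\sum e_a\w[w_a,\Psi]=\frac12(\mu+\mu^t)$. If this vanishes, so does its block $\mu\:\Sigma^+\to\Sigma^-$. Since
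$$
\mu^t(e_a\sig)=\la\chi,e_a\sig\ra\sig+w_a\sig,
\tag4-2-2
$$
we get $w_a\sig=0$, that is, $w_a\in\frak h$ for all $a$.
\qed\enddemo

\subhead \S4-3 Harmonic representatives
\endsubhead
Now let $\Phi\in\Mt$ on a compact manifold $X$. The objects of section 4-2 are $H$-equivariant, so they define bundles, sections and maps on $X'=X\times(\R/\Bbb Z)^{N-n}$ with the product metric. All sections below are independent of the torus coordinates. The forms $\Psi$ and $c_i$ are closed, so $\Theta$ commutes with $d$.

In a local $H$-frame we have $\nabla_a\sig=w_a\sig$ with $w_a\in\Lambda^2V$, and $0=d\Psi=\sum e_a\w[w_a,\Psi]$. By (4-2-2) this forces $w_a\sig=0$. So $\sig$ is parallel, and $T$ and $\Lambda^2V\sig$ are parallel subbundles of $\Sigma$.

Let $D=\sum e_a\nabla_a$. On forms $D=d-d^*$, and $(D\a)\sig=D(\a\sig)$. On spinors the Lichnerowicz formula [8, Ch\. II, \S8] reads $-D^2=\nabla^*\nabla+\frac14\operatorname{Scal}$ in our convention. Applying it to $\sig$ gives $\operatorname{Scal}=0$. Hence $-D^2=\nabla^*\nabla$ on spinors.

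\proclaim{Proposition 4-3-1}
Let $k$ be $1$ or $2$, and let $\a\in\Gam(\Theta E^k)$ be closed. If $d^*\a$ is pointwise orthogonal to $\Theta E^{k-1}$, then $\a$ is harmonic.
\endproclaim
\demo{Proof}
Note that $D\a=-d^*\a$.

{\it The case $k=1$.} Write $\a=\a^+-\tau$ with $\a^+=[w,\Psi]+(\tr\tau)\Psi$. The degrees of $D\a$ are $3$ modulo $4$, so $D\a$ is skew. Comparing its two off-diagonal blocks gives
$$
D\a^+=(D\tau)^t=\sum_a(\nabla_a\tau)e_a.
\tag4-3-1
$$
The right side has image in $T$. So $(D\a)\sig=(D\a^+)\sig$ lies in $T$. On the other hand, for all $v\in V$,
$$
0=\la D\a,[v,\Psi]\ra=2\la(D\a)\sig,v\sig\ra.
$$
Thus the spinor $\xi=\a\sig$ satisfies $D\xi=0$, and so it is parallel. Then $\a^+=\xi\sig^t+\sig\xi^t-\la\xi,\sig\ra\Psi$ is parallel too, and (4-3-1) gives $D\a=0$.

{\it The case $k=2$.} Write $\a=\mu+\mu^t$ as in Lemma 4-2-1, so that $\chi=\mu\sig$. The degrees of $D\a$ are multiples of $4$, so its diagonal blocks $D\mu$ on $\Sigma^+$ and $\tau=D(\mu^t)$ on $\Sigma^-$ are symmetric. We claim that $\tau\in\Gam(\Theta E^1)$.

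By symmetry,
$$
D\chi=(D\mu)\sig=(D\mu)^t\sig=\sum_a(\nabla_a\mu^t)e_a\sig.
$$
By (4-2-2), $\mu^t$ maps $T$ to $\R\sig\oplus\Lambda^2V\sig$. These bundles are parallel, so $\nabla_a\mu^t$ does the same, and $D\chi$ lies in $\R\sig\oplus\Lambda^2V\sig$. But for all $w\in\Lambda^2V$,
$$
0=\la D\a,[w,\Psi]\ra=2\la D\chi,w\sig\ra.
$$
Hence $D\chi=f\sig$ for a function $f$, and $\nabla^*\nabla\chi=-(\operatorname{grad}f)\sig$ lies in $T$. The component $\chi'$ of $\chi$ orthogonal to $T$ therefore satisfies $\nabla^*\nabla\chi'=0$, and is parallel.

On the parallel bundle $T^\perp$, the map $\mu^t$ agrees with the parallel map $\sig(\chi')^t$. So $\tau$ vanishes on $T^\perp$ and, being symmetric, is an endomorphism of $T$. The forms $\mu$ and $\mu^t$ have the same component of degree one, and it is zero because $\a$ has none. So $\tau$ has no component of degree zero, that is, $\tr\tau=0$. The claim now follows from Lemma 4-2-1.

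Consequently $0=\la D\a,\tau\ra=|\tau|^2$, and $\mu^t$ is harmonic. Transposition acts by a sign in each degree, so $\mu$ and $\a$ are harmonic as well.
\qed\enddemo

\demo{Proof of Theorem 1-7}
Give $E^0,E^1,E^2$ the inner products pulled back by $\Theta$, and let $k$ be $1$ or $2$.

To prove ellipticity, let $u\ne0$. Suppose that $\b\in E^k$ satisfies $u\w\b=0$ and is orthogonal to $u\w E^{k-1}$. Take for $X$ a flat torus, with constant $\Phi$, on which $\cos u(x)$ is defined. The form $\a=\cos u(x)\,\Theta\b$ is closed, and $d^*\a=\sin u(x)\,i_u\Theta\b$ is orthogonal to $\Theta E^{k-1}$. By Proposition 4-3-1, $0=\Delta\a=|u|^2\a$. So $\b=0$, and (1-1) is exact at $E^k$.

Now let $X$ and $\Phi\in\Mt$ be arbitrary. By ellipticity and Hodge theory for these inner products, each class in $H^k(\#_\Phi)$ has a representative $\b$ which is $L^2$-orthogonal to $d\Gam(E^{k-1})$. This means that $d^*\Theta\b$ is pointwise orthogonal to $\Theta E^{k-1}$, so $\Theta\b$ is harmonic by Proposition 4-3-1. If the class lies in the kernel of $p^k$, then $\b$ is an exact form, and so is $\Theta\b$. An exact harmonic form on the compact manifold $X'$ vanishes. Hence $\b=0$ by Lemma 4-2-1, and $p^k$ is injective.
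\qed\enddemo

\Refs
\widestnumber\no{20}
\ref\no1\by F. A. Bogomolov\paper Hamiltonian K\"ahler manifolds\jour Dokl. Akad. Nauk SSSR\vol243\yr1978\pages1101--1104\endref
\ref\no2\by R. L. Bryant\paper Metrics with exceptional holonomy\jour Ann. of Math.\vol126\yr1987\pages525--576\endref
\ref\no3\by D. G. Ebin\paper The manifold of Riemannian metrics\jour Proc. Sympos. Pure Math.\vol15\yr1970\pages11--40\endref
\ref\no4\by R. Goto\paper Moduli spaces of topological calibrations, Calabi-Yau, hyperK\"ahler, $G_2$ and Spin$(7)$ structures\jour Internat. J. Math.\vol15\yr2004\pages211--257\finalinfo arXiv:math/0112197\endref
\ref\no5\by N. Hitchin\paper The geometry of three-forms in six and seven dimensions\paperinfo arXiv:math/0010054\endref
\ref\no6\by D. D. Joyce\book Compact Manifolds with Special Holonomy\publ Oxford University Press\yr2000\endref
\ref\no7\by M. Kuranishi\paper New proof for the existence of locally complete families of complex structures\inbook Proc. Conf. Complex Analysis (Minneapolis, 1964)\publ Springer\yr1965\pages142--154\endref
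\ref\no8\by H. B. Lawson and M.-L. Michelsohn\book Spin Geometry\publ Princeton University Press\yr1989\endref
\ref\no9\by T. Moriyama\paper Deformations of transverse Calabi-Yau structures on foliated manifolds\jour Publ. Res. Inst. Math. Sci.\vol46\yr2010\pages335--357\endref
\ref\no10\by C. B. Morrey\book Multiple Integrals in the Calculus of Variations\publ Springer\yr1966\endref
\ref\no11\by J. Moser\paper On the volume elements on a manifold\jour Trans. Amer. Math. Soc.\vol120\yr1965\pages286--294\endref
\ref\no12\by J. Nordstr\"om\paper Deformations of asymptotically cylindrical $G_2$-manifolds\paperinfo arXiv:0705.4444\endref
\ref\no13\by J. Nordstr\"om\paper Ricci-flat deformations of metrics with exceptional holonomy\paperinfo arXiv:1008.0663\endref
\ref\no14\by R. S. Palais\book Foundations of Global Non-linear Analysis\publ Benjamin\yr1968\endref
\ref\no15\by G. Papayanov\paper Goto's deformation theory of geometric structures, a Lie-theoretical description\paperinfo arXiv:1607.07509\endref
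\ref\no16\by A. Soldatenkov and M. Verbitsky\paper The Moser isotopy for holomorphic symplectic and C-symplectic structures\paperinfo arXiv:2109.00935\endref
\ref\no17\by G. Tian\paper Smoothness of the universal deformation space of compact Calabi-Yau manifolds and its Petersson-Weil metric\inbook Mathematical Aspects of String Theory\publ World Scientific\yr1987\pages629--646\endref
\ref\no18\by A. N. Todorov\paper The Weil-Petersson geometry of the moduli space of SU$(n\ge3)$ (Calabi-Yau) manifolds I\jour Comm. Math. Phys.\vol126\yr1989\pages325--346\endref
\ref\no19\by M. Y. Wang\paper Preserving parallel spinors under metric deformations\jour Indiana Univ. Math. J.\vol40\yr1991\pages815--844\endref
\ref\no20\by H. Weyl\book The Classical Groups\publ Princeton University Press\yr1939\endref
\endRefs
\enddocument
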